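\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{invariant}{Invariant}
\newcommand{\opt}{\mathit{opt}}

\title{A Short Proof of the $7/9$-Approximation for the Maximum Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In the symmetric Maximum Traveling Salesman Problem (Max TSP) the input is a complete undirected graph $G=(V,E)$ on $n$ vertices with edge weights $w(e)\ge 0$. A tour is a cycle through all the vertices. The goal is a tour of the largest possible weight, which we denote by $\opt$.

Fisher, Nemhauser and Wolsey \cite{FNW} obtained the approximation ratio $\frac23$ in 1979. In 1984 Serdyukov \cite{Ser} reached $\frac34$ using one cycle cover and one matching. Hassin and Rubinstein \cite{HR} came arbitrarily close to $\frac{25}{33}$ with a randomized algorithm, and Chen, Okamoto and Wang \cite{COW} achieved asymptotically $\frac{61}{81}$ with a deterministic one. Paluch, Mucha and M\k{a}dry \cite{PMM} then gave a deterministic $\frac79$-approximation running in time $O(n^3)$. The best ratio we know of is $\frac45$, due to Dudycz, Marcinkowski, Paluch and Rybicki \cite{DMPR}. Both of the last two results have long proofs.

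\medskip\noindent{\bf Related work}\quad
We borrow several ideas. Taking the better of two solutions, one built from a cycle cover and one from a matching extended by edges of that cover, is Serdyukov's scheme, and Fact~\ref{three} is the observation behind it. Solving short cycles exactly, and splitting the optimal tour into internal and external edges, comes from \cite{HR}. Step~2 of Section~\ref{extract} is a coloring lemma that Chen and Wang \cite{CW} found for the Bandpass-2 problem (see \cite[Lemma~6]{Tong}). We reprove it because we start from a partial coloring. Our extra vertex for a $4$-cycle is in the spirit of the gadgets of \cite{PMM} and the half-edges of \cite{PEZ,DMPR}.

\medskip\noindent{\bf Our results}\quad
We give a short proof of the main result of \cite{PMM}.

\begin{theorem}\label{main}
Max TSP has a deterministic combinatorial algorithm that runs in time $O(n^3)$ and always returns a tour of weight at least $\frac79\opt$.
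\end{theorem}

The only results we use without proof are that a maximum weight cycle cover \cite{Gab} and a maximum weight matching \cite{Law} can be computed in time $O(n^3)$. A {\bf cycle cover} is a set of vertex-disjoint cycles, each of length at least $3$, that covers $V$. Matchings need not be perfect. A {\bf linear forest} is a set of edges forming vertex-disjoint paths, where an isolated vertex counts as a path. Any linear forest of $G$ can be completed to a tour without losing weight.

Let $C$ be a maximum weight cycle cover, so that $w(C)\ge\opt$. If $C$ is a tour we are done, so assume that it has at least two cycles. From $C$ we build, in time $O(n^2)$, a linear forest $A$, a number $b$, and a graph $G'$ with edge weights $w'$. The graph $G'$ is $G$ with one extra vertex for each $4$-cycle of $C$. The construction and the next theorem are the subject of Section~\ref{upper}.

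\begin{theorem}\label{bound}
Let $n\ge 576$ and let $M$ be a maximum weight matching of $(G',w')$. Then $w(A)\ge\frac79\opt$ or $3w(A)+2\bigl(b+w'(M)\bigr)\ge 7\opt$.
\end{theorem}

In Section~\ref{extract} we turn the matching into linear forests.

\begin{theorem}\label{forests}
Given any matching $M$ of $G'$, we can find in time $O(n^2)$ three linear forests $Q_1,Q_2,Q_3$ of $G$ of total weight at least $b+w'(M)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Instances with $n<576$ are solved exactly, in constant time. Otherwise we compute $C$, $A$, $M$ and $Q_1,Q_2,Q_3$ in time $O(n^3)$, and complete the heaviest of the four forests to a tour. Let $W$ be the weight of that forest. Then $9W\ge 3w(A)+2\sum_i w(Q_i)$ and $W\ge w(A)$, so Theorems~\ref{bound} and~\ref{forests} give $W\ge\frac79\opt$.
\end{proof}

The threshold $576$ is not optimized and serves only to absorb a parity error. Without exact solving, the ratio is at least $\frac79-\frac4{9n}$ for every $n$, by (\ref{sum}) and (\ref{delta}) below.

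The proof in \cite{PMM} builds a $4$-regular multigraph from $C$ and a $b$-matching, reduces its triangles, colors it, and finds five disjoint sets of edges to delete. We bypass its two theorems about that multigraph entirely. The proof of the stronger ratio in \cite{DMPR} needs a second cycle cover with half-edges, two path-coloring algorithms, and an exchange of edges between two multigraphs. Our algorithm, like Serdyukov's, computes one cycle cover and one ordinary matching and then proceeds greedily. The new ingredient is the weight function $w'$, which lets the matching account in advance for the edges that will be added to it.

\section{Upper bound}\label{upper}

We identify paths and cycles with their edge sets, and write $f(S)=\sum_{e\in S}f(e)$ for any function $f$ on edges. A cycle of $C$ of length $4$ is a {\bf square}, and its edges are its {\bf sides}. All other cycles of $C$, triangles included, are {\bf ordinary}. An edge of $G$ is {\bf internal} to a cycle $c$ of $C$ if both of its ends lie on $c$. It is {\bf external} if it joins two different cycles of $C$.

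Let $\mu_c$ be the smallest weight of an edge of $c$. The {\bf surplus} of an edge $e\in c$ is $s(e)=w(e)-\mu_c$, so that $w(c)=s(c)+|c|\mu_c$.

For the analysis, fix an optimal tour $T$. Let $X$ be the set of its external edges and $T_c$ the set of its edges internal to $c$. Since $C$ has at least two cycles, each $T_c$ is a linear forest on $V(c)$, and some edge of $X$ has an end on $c$.

\subsection{The forest $A$}

For each vertex $u$ of a cycle $c$ we define a path $P_u$ that spans $V(c)$ and ends at $u$. If $c$ is ordinary, $P_u$ is $c$ without the lighter of its two edges at $u$. If $c$ is a square, $P_u$ is the heaviest of all paths that span $V(c)$ and end at $u$, with diagonals allowed. Put
\[
h_c=\max_{u\in V(c)}w(P_u),\qquad h=\sum_c h_c,\qquad \rho(u)=h_c-w(P_u).
\]
Then $h_c\ge w(c)-\mu_c$. If $c$ is ordinary, equality holds, and $\rho(u)$ is the smaller surplus of the two edges of $c$ at $u$.

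Taking a path of weight $h_c$ for every $c$ gives a linear forest of weight $h$. For an external edge $uv$ we may instead use $P_u$ and $P_v$ on their two cycles and join them by $uv$. Let $A$ be the heaviest of these $O(n^2)$ forests. Thus $w(A)=h+\gamma$, where $\gamma\ge0$ and
\begin{equation}\label{gamma}
w(uv)\le\gamma+\rho(u)+\rho(v)\qquad\text{for every external edge }uv.
\end{equation}

\begin{lemma}\label{inside}
$h\ge\frac45\bigl(\opt-w(X)\bigr)$.
\end{lemma}

\begin{proof}
It suffices to show $h_c\ge\frac45w(T_c)$ for every $c$. If $|c|\le4$, then $h_c$ is the largest weight of a path spanning $V(c)$, so $h_c\ge w(T_c)$. Let $|c|\ge5$. The forest $T_c$ extends to a cycle on $V(c)$, which could replace $c$ in $C$. Hence $w(T_c)\le w(c)$, while $h_c\ge w(c)-\mu_c\ge\frac45w(c)$.
\end{proof}

\subsection{The graph $G'$}

For a square $c$ we use the following notation.
\begin{itemize}
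\item $H_c$ is the heavier of the two pairs of opposite sides.
\item $m(v)$, for $v\in V(c)$, is the largest weight of an internal edge at $v$.
\item $\nu_c$ is the maximum, over $v\in V(c)$, of the weight of the lighter side at $v$.
\end{itemize}
Note that $\nu_c\ge\mu_c$, and that $w(P_u)\ge w(c)-\nu_c$ for every $u\in V(c)$.

\begin{definition}
The graph $G'$ is obtained from $G$ by adding, for each square $c$, a vertex $z_c$ adjacent to the four vertices of $c$. Its edge weights are
\[
w'(e)=\begin{cases}
3w(e)-s(e) & \text{if $e$ is an edge of an ordinary cycle},\\
2w(e) & \text{if $e$ is internal to a square},\\
2\bigl(m(v)+\mu_c-\nu_c\bigr) & \text{if $e=z_cv$},\\
3w(e) & \text{otherwise}.
\end{cases}
\]
We put $b=\sum_c b_c$, where
\[
b_c=\begin{cases}
s(c)+\frac12(|c|+3)\mu_c & \text{if $c$ is ordinary},\\
w(H_c)+2\nu_c & \text{if $c$ is a square}.
\end{cases}
\]
\end{definition}

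Informally, $b$ is the weight that the three forests will collect from $C$, and $w'(e)$ is the net gain from putting $e$ into the matching. Matching $v$ to $z_c$ keeps $v$ free, so that its heaviest internal edge can be added later.

\subsection{Routing the optimal tour through $G'$}

We turn $T$ into a cycle $T'$ of $G'$. For each square $c$, fix a lightest side $f$ and let $g$ be the opposite side. If $T_c$ contains an edge $xy$ such that $x$ is an end of $g$, we replace one such edge by $xz_c$ and $z_cy$. Let $T'_c$ be what $T_c$ becomes, so that $T'_c=T_c$ for all other cycles $c$.

Let $d(u)$ be the number of edges of $X$ at $u$, and put
\[
R_c=\sum_{u\in V(c)}d(u)\rho(u),\qquad R=\sum_cR_c=\sum_{uv\in X}\bigl(\rho(u)+\rho(v)\bigr).
\]
The term $R_c$ in the next lemma is slack that will pay for the parity error.

\begin{lemma}\label{local}
Every cycle $c$ of $C$ satisfies
\[
2b_c+w'(T'_c)+3h_c\ \ge\ 4w(c)+3w(T_c)+\tfrac14R_c .
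\]
\end{lemma}

\begin{proof}
{\it Ordinary cycles.} The left-hand side equals
\[
\bigl(2s(c)+(|c|+3)\mu_c\bigr)+\bigl(3w(T_c)-s(c\cap T)\bigr)+3\bigl(w(c)-\mu_c\bigr),
\]
which is $4w(c)+3w(T_c)+s(c\setminus T)$. At each vertex $u$ of $c$, at least $d(u)$ of the two edges of $c$ are outside $T$, and each has surplus at least $\rho(u)$. Since an edge has two ends, $R_c\le2s(c\setminus T)$, and the claim follows.

\smallskip
{\it Squares.} Among the vertices of $c$ with $d(u)\ge1$, let $u$ have the largest $\rho(u)$. The function $\rho$ vanishes at both ends of a heaviest path spanning $V(c)$, and $d\le2$ everywhere, so $R_c\le4\rho(u)$. As $h_c-\rho(u)=w(P_u)$, it is enough to prove
\begin{equation}\label{square}
2b_c+w'(T'_c)+2h_c+w(P_u)\ \ge\ 4w(c)+3w(T_c).
\end{equation}

Suppose that no edge of $T_c$ was replaced. Then $T_c\subseteq\{f\}$, so $w(T_c)\le\mu_c\le\nu_c$. We have $2w(H_c)\ge w(c)$ and $h_c\ge w(P_u)\ge w(c)-\nu_c$. The left-hand side of (\ref{square}) is therefore at least
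\[
\bigl(w(c)+4\nu_c\bigr)+2w(T_c)+3\bigl(w(c)-\nu_c\bigr)\ \ge\ 4w(c)+3w(T_c).
\]

Suppose that $xy$ was replaced. Since $m(x)\ge w(g)$ and $m(y)\ge w(xy)$,
\[
w'(T'_c)\ \ge\ 2w(T_c)+2w(g)+4\mu_c-4\nu_c .
\]
The two sides other than $f$ and $g$ are opposite, so $w(H_c)\ge w(c)-\mu_c-w(g)$. Consequently
\[
2b_c+w'(T'_c)\ \ge\ 2w(c)+2\mu_c+2w(T_c).
\]
Next, $2h_c\ge2w(c)-2\mu_c$. Finally, $u$ has degree at most $1$ in $T_c$, so $T_c$ extends to a path that spans $V(c)$ and ends at $u$. This gives $w(P_u)\ge w(T_c)$. The last three inequalities add up to (\ref{square}).
\end{proof}

Sum Lemma~\ref{local} over all cycles and add $w'(X)=3w(X)$. We obtain
\begin{equation}\label{global}
2b+w'(T')+3h\ \ge\ 4w(C)+3w(T)+\tfrac14R\ \ge\ 7\opt+\tfrac14R .
\end{equation}

\subsection{Eliminating the parity error}

If $T'$ has even length, it is a union of two matchings, and Theorem~\ref{bound} follows at once from (\ref{global}). In general we must give up one edge.

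\begin{proof}[Proof of Theorem~\ref{bound}]
Let $e$ be a lightest edge of $T$ among those that were not replaced, and let $\delta=w(e)$. The path $T'\setminus\{e\}$ splits into two matchings and $w'(e)\le3\delta$, so $2w'(M)\ge w'(T')-3\delta$. By (\ref{global}),
\begin{equation}\label{sum}
3w(A)+2\bigl(b+w'(M)\bigr)\ \ge\ 7\opt+3\Bigl(\gamma+\frac R{12}-\delta\Bigr).
\end{equation}
At most $n/4$ edges of $T$ were replaced, and none of them is external. Hence
\begin{equation}\label{delta}
\delta\le\frac{4\opt}{3n}\qquad\text{and}\qquad |X|\,\delta\le w(X).
\end{equation}

Suppose that $w(X)\ge12\delta$, and put $q=\max(|X|,12)$. Summing (\ref{gamma}) over $X$ gives $q\delta\le w(X)\le q\gamma+R$. Thus $\delta\le\gamma+R/12$, and the right-hand side of (\ref{sum}) is at least $7\opt$.

Otherwise $w(X)<12\delta\le16\opt/n\le\opt/36$. Then Lemma~\ref{inside} gives $w(A)\ge\frac45\cdot\frac{35}{36}\opt=\frac79\opt$.
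\end{proof}

\section{Extracting heavy paths}\label{extract}

We now prove Theorem~\ref{forests}. The following fact holds because a path has only two ends.

\begin{fact}\label{three}
If three distinct vertices $t,u,v$ have degree at most $1$ in a linear forest, then at least one of the edges $tu$, $uv$ joins two different paths of the forest, and so can be added to it.
\end{fact}

For a square $c$, let $M_c$ consist of the edges of $M$ that are internal to $c$ or incident to $z_c$. Let $N$ be $M$ without all the sets $M_c$, so that $N$ is a matching of $G$.

In Steps 1--3 we have $Q_i=N\cup F_i$ for $i=1,2,3$, where the sets $F_i\subseteq C$ are initially empty. To give an edge {\bf color} $i$ is to put it into $F_i$. A vertex {\bf has color} $i$ if an edge of $F_i$ is incident to it. These three steps preserve the following.

\begin{invariant}
Each $F_i$ is a matching disjoint from $N$, and each $Q_i$ is a linear forest.
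\end{invariant}

A vertex that lacks color $i$ has degree at most $1$ in $Q_i$. An edge may receive color $i$ whenever its ends lack color $i$ and lie on different paths of $Q_i$.

\paragraph{Step 1: coloring the squares.}
We process the squares one by one and give both edges of $H_c$ the same color. So in this step every vertex has at most one color.

Pick an end $x$ of one edge of $H_c$ and an end $y$ of the other. Their partners in $N$, if they exist, lie outside $c$. Choose a color $i$ that neither partner has, and add $H_c$ to $F_i$. A new cycle in $Q_i$ would pass through $x$ or $y$, and hence through the partner of that vertex. This is impossible, as the partner has degree $1$ in $Q_i$.

\paragraph{Step 2: coloring the ordinary cycles.}
From each ordinary cycle remove a lightest edge and all edges of $N$. What remains is a set of vertex-disjoint paths. We walk along each path and give every edge exactly one color. So in this step every vertex has at most two colors.

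Let $uv$ be the next edge, where $v$ is the new vertex and has no color yet. Call color $i$ {\bf blocked} if $u$ and $v$ lie on the same path of $Q_i$. The subpath from $v$ to $u$ then starts with an edge $vv'\in N$. Since $uv\notin N$, it continues from $v'$ along an edge of $F_i$. Thus $v'$ has every blocked color, and at most two colors are blocked.

If $uv$ is the first edge of its path, we give it any unblocked color. Otherwise let $tu$ be the preceding edge, with color $1$, say. If color $2$ or $3$ is unblocked, we give it to $uv$.

In the remaining case colors $2$ and $3$ are blocked, so color $1$ is not. The vertex $t$ has color $1$ and at most one other color, so we may assume that it lacks color $2$. Then $t,u,v$ all lack color $2$, and $u,v$ lie on the same path of $Q_2$. By Fact~\ref{three} we can move $tu$ from $F_1$ to $F_2$. Now $u$ lacks color $1$, which is still unblocked, and we give color $1$ to $uv$.

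\paragraph{Step 3: filling the ordinary cycles.}
As long as three consecutive vertices of an ordinary cycle $c$ lack a color $i$, we use Fact~\ref{three} to add one of the two edges between them to $F_i$. An edge may thereby receive several colors.

Afterwards $F_i\cap c$ is nonempty, and at most two vertices lie between consecutive edges of $F_i$ on $c$. Hence $|F_i\cap c|\ge\lceil|c|/4\rceil$. We have $3\lceil k/4\rceil\ge(k+3)/2$ for $k=3$, for $k=5$, and for all $k\ge6$. Moreover, by Step~2, every edge of $c\setminus N$ with positive surplus has a color. Therefore
\begin{equation}\label{ordinary}
\begin{split}
\sum_{i=1}^3w(F_i\cap c)&=\sum_{i=1}^3\bigl(s(F_i\cap c)+|F_i\cap c|\,\mu_c\bigr)\\
&\ge s(c\setminus N)+\tfrac12(|c|+3)\mu_c\ =\ b_c-s(c\cap N).
\end{split}
\end{equation}

\paragraph{Step 4: filling the squares.}
Let $c$ be a square and let $j$ be either of the two colors not given to $H_c$. All vertices of $c$ have degree at most $1$ in $Q_j$, and those covered by $M_c$ are isolated in $Q_j$. We add to $Q_j$ the edges of $M_c$ that are internal to $c$. This keeps $Q_j$ a linear forest, with degrees at most $1$ on $c$. Then we distinguish two cases.
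\begin{itemize}
\item Suppose that $z_c$ is unmatched. Take a vertex of $c$ whose two sides both weigh at least $\nu_c$. By Fact~\ref{three} we can add one of these sides. This gains at least $\nu_c$.

\item Suppose that $z_cv\in M$. Then $v$ is still isolated, so we can add an internal edge $vx$ of weight $m(v)$. The three vertices of $c$ other than $x$ are consecutive on $c$ and have degree at most $1$. By Fact~\ref{three} we can also add a side. This gains at least $m(v)+\mu_c=\nu_c+\frac12w'(z_cv)$.
\end{itemize}
In both cases $Q_j$ receives weight at least $\nu_c+\frac12w'(M_c)$ inside $c$. There are two colors $j$, and the third forest contains $H_c$. So the edges internal to $c$ contribute at least
\begin{equation}\label{squares}
w(H_c)+2\nu_c+w'(M_c)=b_c+w'(M_c)
\end{equation}
to the three forests together.

\paragraph{The total weight.}
All three forests contain $N$, and $w'(N)=3w(N)-s(C\cap N)$. Adding $3w(N)$ to the bounds (\ref{ordinary}) and (\ref{squares}) for all cycles, we get
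\[
w(Q_1)+w(Q_2)+w(Q_3)\ \ge\ b+w'(N)+\sum_{c\text{ square}}w'(M_c)\ =\ b+w'(M).
\]
The four steps make $O(n)$ tests of whether two vertices lie on the same path, and each test takes time $O(n)$. This proves Theorem~\ref{forests}. \qed

\begin{thebibliography}{99}

\bibitem{COW} Z.-Z. Chen, Y. Okamoto, L. Wang. Improved deterministic approximation algorithms for Max TSP. \emph{Information Processing Letters} 95 (2005), 333--342.

\bibitem{CW} Z.-Z. Chen, L. Wang. An improved approximation algorithm for the Bandpass-2 problem. \emph{COCOA 2012}.

\bibitem{DMPR} S. Dudycz, J. Marcinkowski, K. Paluch, B. Rybicki. A 4/5-approximation algorithm for the maximum traveling salesman problem. \emph{IPCO 2017}. arXiv:1512.09236.

\bibitem{FNW} M. L. Fisher, G. L. Nemhauser, L. A. Wolsey. An analysis of approximations for finding a maximum weight Hamiltonian circuit. \emph{Operations Research} 27 (1979), 799--809.

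\bibitem{Gab} H. N. Gabow. An efficient reduction technique for degree-constrained subgraph and bidirected network flow problems. \emph{STOC 1983}, 448--456.

\bibitem{HR} R. Hassin, S. Rubinstein. Better approximations for max TSP. \emph{Information Processing Letters} 75 (2000), 181--186.

\bibitem{Law} E. L. Lawler. \emph{Combinatorial Optimization: Networks and Matroids}. Holt, Rinehart and Winston, 1976.

\bibitem{PEZ} K. Paluch, K. Elbassioni, A. van Zuylen. Simpler approximation of the maximum asymmetric traveling salesman problem. \emph{STACS 2012}.

\bibitem{PMM} K. Paluch, M. Mucha, A. M\k{a}dry. A 7/9-approximation algorithm for the maximum traveling salesman problem. \emph{APPROX 2009}, LNCS 5687, 298--311. arXiv:0812.5101.

\bibitem{Ser} A. I. Serdyukov. An algorithm with an estimate for the traveling salesman problem of the maximum (in Russian). \emph{Upravlyaemye Sistemy} 25 (1984), 80--86.

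\bibitem{Tong} W. Tong, Z.-Z. Chen, L. Wang, Y. Xu, J. Xu, R. Goebel, G. Lin. An approximation algorithm for the Bandpass-2 problem. arXiv:1307.7089, 2013.

\end{thebibliography}

\end{document}
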